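\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\C}{{\bf C}}

\title{Prequantum classical statistical model with multicomponent fields: exact Born rule and the optimal number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In prequantum classical statistical field theory (PCSFT) a density operator is the normalized covariance of a Gaussian field of dispersion $2h$. Quantum averages are recovered exactly from quadratic variables and up to $o(h)$ from analytic ones, but quantum distributions are not recovered. For a field with $N$ independent identically distributed components we construct symplectically invariant variables that take values in the spectrum of the observable. They have exactly the Born distribution in every state of rank at most $N$, for every $h$. The condition on the rank is sharp: for a non-scalar observable no bounded variable has the correct average in all states of rank $N+1$, even if it is adjusted to $h$. For arbitrary states on an infinite dimensional space and large $N$, our variables reproduce the Born distribution within $(8/N)^N$ in total variation. No variables independent of $h$ have uniform error below $(3N)^{-N}$.
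\end{abstract}

\section{Introduction}

Khrennikov [1], [2] represented quantum mechanics as a projection of a classical statistical model whose phase space $\Om$ is a Hilbert space of fields. In [2] a statistical state is a symplectically invariant Gaussian measure $\gamma_B$ with zero mean, complex covariance $B$ and dispersion $\Tr B=2h$. Its quantum image is $\rho=B/\Tr B$. The image $T(f)$ of an analytic variable $f$ is a multiple of $f''(0)$. The main result of [2] (Theorems 8.1 and 8.2) is
\begin{equation}\label{old}
\int_\Om f\,d\gamma_B=\Tr\rho\,T(f)+o(h),\qquad h\to0,
\end{equation}
with no remainder for quadratic $f$. Later the remainder was shown to be $O(h^2)$, and the expansion was continued to all orders [3].

Equality (\ref{old}) concerns the first moment only. The quadratic variable of a projection is unbounded, while a measurement returns $0$ or $1$. This difference of ranges, and the related failure of $T(f^2)=T(f)^2$, are discussed in [3].

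Several ways of passing from fields to outcomes have been studied. One can weight the Gaussian measure by $\|\om\|^2$, as in the Scrooge, or GAP, ensemble [4]; see also the detection model [5]. This gives Born's rule, but it changes the statistical state by an unbounded weight. One can pass a Wiener process through threshold detectors [6], [7]. Born's probabilities then appear as approximate relative frequencies of clicks in a long run. The threshold model of La Cour and Williamson [8] is also approximate. For pure states an exact model is well known [9], because the normalized field is the wave function up to a phase. For mixed states this normalization gives the wrong mean.

We ask whether the Gaussian statistical states themselves, with no weighting and no discarded events, can give the exact Born distribution. The answer depends on the number $N$ of independent components of the field $X=(\om_1,\dots,\om_N)$. The model of [2] has $N=1$. To every bounded observable $A$ we assign a symplectically invariant variable $f_A(X)$ with values in the spectrum of $A$. It depends neither on the state nor on $h$, and
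\begin{equation}\label{new}
\int g(f_A)\,d\gamma_B^{N}=\Tr\rho\,g(A)\qquad\text{if }\rk\rho\le N
\end{equation}
for every bounded Borel function $g$. Thus (\ref{old}) is replaced by an exact equality of distributions. A system with $d$ levels needs $d$ components, and we prove that fewer never suffice. In particular, no choice of bounded variables gives (\ref{new}) for all mixed states in the one-component model.

For states of arbitrary rank we find the best uniform error $\varepsilon_N$ in total variation:
\begin{equation}\label{rate}
(3N)^{-N}\le\varepsilon_N\le(8/N)^N\qquad\text{for large }N.
\end{equation}
The upper bound is attained by the same variables $f_A$. The precise statements are in section 7.

The construction rests on a map $F_N$ from fields to density operators whose mean is $B/\Tr B$. To our knowledge this map, its positivity, the sharp threshold and the rate (\ref{rate}) are new. Several of the tools are known. Averaging over the unitary group is Rao--Blackwell conditioning on a Wishart matrix, cf.\ [10]; an unbiased estimator of a different nonpolynomial functional of Gaussian covariances is given in [11]. The circle average that proves positivity is the one used for the gradient of a Ronkin function [12]. The passage from probabilities to definite values follows Bell [9]. The expansion in section 5.3 is a form of the identities of Gessel, Borodin--Okounkov and Lascoux [13]. The rate is related to the super-exponential central limit theorem for the trace of a Haar unitary matrix [14], which corresponds to the limit of maximally mixed states. Uniformity over all states comes from Sra's inequality [15].

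\section{Multicomponent fields and their variables}

{\bf 2.1. Statistical states.} Let $\Om$ be an infinite dimensional separable complex Hilbert space. The symplectic operator $J$ is multiplication by $-i$. We write $u^*v$ for the scalar product. For a nonzero positive trace class operator $B=\sum b_ie_ie_i^*$, the measure $\gamma_B$ is the law of $\sum\sqrt{b_i}\,g_ie_i$, where the $g_i$ are independent standard complex Gaussian variables. These are the statistical states of [2].

An {\it $N$-component field} is a point $X=(\om_1,\dots,\om_N)\in\Om^N$, regarded as an operator $\C^N\to\Om$ with columns $\om_j$. Its statistical state is the product measure $\gamma_B^N$. This is again a symplectically invariant Gaussian measure on a Hilbert phase space. We denote the mean by $E_B$, the Hilbert--Schmidt norm by $\|X\|$ and the trace norm by $\|\cdot\|_1$. The field $X=0$ has measure zero and is ignored.

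\medskip
{\bf 2.2. The detection map.} Let $X=Q|X|$ be the polar decomposition. For $U\in U(N)$ put
$$Y=XUQ^*,\qquad Z=\Tr Y=\Tr|X|U .$$
Let $dU$ be the normalized Haar measure. We call $X$ {\it regular} if $\int|Z|^{-1}dU<\infty$, and then define
\begin{equation}\label{F}
F_N(X)=\int_{U(N)}\frac{Y}{Z}\,dU .
\end{equation}
For other $X$ we put $F_N(X)=XX^*/\|X\|^2$. The map $F_N$ is Borel. For $c\in\C\setminus\{0\}$ and a unitary operator $R$ in $\Om$,
\begin{equation}\label{equi}
F_N(cX)=F_N(X),\qquad F_N(RX)=RF_N(X)R^* .
\end{equation}
The integrand in (\ref{F}) is not self-adjoint in general. Its average is nevertheless positive.

\medskip
{\bf Proposition 2.1.} {\it $F_N(X)$ is a density operator. If $X$ is regular, with singular value decomposition $X=\sum_{j\le r}s_ju_jy_j^*$, then}
$$F_N(X)=\sum_{j\le r}\pi_j\,u_ju_j^*,\qquad \pi_j={\rm Prob}\Big(s_j|U_{jj}|>\Big|\sum_{k\ne j}s_kU_{kk}\Big|\Big).$$

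{\bf Proof.} Complete $(y_j)$ to an orthonormal basis of $\C^N$ and write $U$ in this basis. Then
\begin{equation}\label{YZ}
Y=\sum_{j,k\le r}s_jU_{jk}\,u_ju_k^*,\qquad Z=\sum_{j\le r}s_jU_{jj}.
\end{equation}
Conjugation of $U$ by a diagonal unitary matrix preserves $dU$ and $Z$. Hence the off-diagonal entries of (\ref{F}) vanish.

Multiplication of the $j$th row of $U$ by $e^{i\alpha}$ also preserves $dU$. Put $a=s_jU_{jj}$ and $c=Z-a$. By the residue theorem,
$$\frac1{2\pi}\int_0^{2\pi}\frac{ae^{i\alpha}}{ae^{i\alpha}+c}\,d\alpha=\begin{cases}1,&|a|>|c|,\\0,&|a|<|c|.\end{cases}$$
If $|a|=|c|$, then $\int|ae^{i\alpha}+c|^{-1}d\alpha=\infty$, so by regularity this case has measure zero. The $j$th diagonal entry is therefore $\pi_j\ge0$. The trace is one because $\Tr(Y/Z)=1$. $\square$

\medskip
{\bf Example 2.1.} For $N=1$ we get $F_1(\om)=\om\om^*/\|\om\|^2$. For $N=2$ we have $|U_{11}|=|U_{22}|$. So if $s_1>s_2$, then $F_2(X)$ is the projection on the top eigenvector of $\om_1\om_1^*+\om_2\om_2^*$.

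\medskip
{\bf 2.3. Variables with values in the spectrum.} No additional randomness is needed to obtain definite values, since the phase of the field supplies it. Fix an orthonormal basis of $\Om^N$, and let $c(X)$ be the first nonzero coordinate of $X$. Let $\theta(X)\in[0,1)$ be the fractional part of $(2/\pi)\arg c(X)$. For a bounded self-adjoint operator $A$ with spectral measure $P_A$ put
\begin{equation}\label{fA}
f_A(X)=\inf\{x:\ \Tr F_N(X)P_A((-\infty,x])>\theta(X)\}.
\end{equation}

{\bf Proposition 2.2.} {\it The variable $f_A$ is Borel, satisfies $f_A(JX)=f_A(X)$ and takes values in the spectrum of $A$. For every $B$ and every Borel set $S$,}
\begin{equation}\label{law}
\gamma_B^N(f_A\in S)=\Tr\big(E_BF_N\big)P_A(S).
\end{equation}

{\bf Proof.} The number $f_A(X)$ is a quantile of the probability measure $\Tr F_N(X)P_A(\cdot)$, so it lies in the support of this measure. The substitution $X\mapsto e^{i\alpha}X$ preserves $F_N$ and $\gamma_B^N$, and it adds $2\alpha/\pi$ to $\theta$ modulo one. The choice $\alpha=-\pi/2$ gives symplectic invariance. Averaging over $\alpha$ shows that $\theta$ is uniform and independent of $F_N$. Given $F_N$, the variable $f_A$ therefore has the law $\Tr F_NP_A(\cdot)$. $\square$

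\medskip
{\bf 2.4. Dynamics.} The flow of a symplectically invariant quadratic Hamilton function is the unitary group $R_t=e^{-it{\bf H}/h}$ [2]. Let it act on each component. By (\ref{equi}), $F_N(R_tX)=R_tF_N(X)R_t^*$. So von Neumann's equation holds for $F_N$ along every individual trajectory, and not only for its mean.

\section{States of rank at most $N$}

{\bf Theorem 3.1.} {\it If $\rk B\le N$, then $X$ is regular almost surely and}
$$E_BF_N=B/\Tr B .$$

{\bf Proof.} Let $K$ be the range of $B$, and let $r=\dim K$. Almost surely the range of $X$ is $K$, so $Q^*$ restricts to an isometry $K\to\C^N$. Fix one such isometry $V_0$. By invariance of the Haar measure, $(X,UQ^*|_K)$ has the law of $(X,UV_0)$. Moreover, $XU$ has the law of $X$. Hence, under $\gamma_B^N\times dU$, the operator $Y$ is distributed as an $r\times r$ matrix with independent columns of law $\gamma_B$.

The pair $(Y,Z)$ is thus a circularly symmetric Gaussian vector, with $E|Z|^2=\Tr B$ and $E\,Y_{jk}\bar Z=B_{jk}$. It follows that
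$$Y=\frac{B}{\Tr B}\,Z+Y',$$
where $Y'$ has zero mean and is independent of $Z$. Since $Z$ has a bounded density in the plane, $E|Z|^{-1}<\infty$. So $X$ is regular almost surely, $Y'/Z$ is integrable, and $E(Y'/Z)=0$. $\square$

\section{Fields with too few components}

In this section the dispersion is fixed, and the variable may depend on it. The quadratic variable $\Tr AXX^*/(2hN)$ then has the correct average in every state. We show that its growth cannot be reduced when the rank exceeds $N$.

\medskip
{\bf Theorem 4.1.} {\it Let $K\subset\Om$ have finite dimension $d>N$, and let $A$ be a non-scalar self-adjoint operator in $K$. Let $h>0$. Let $f$ be a Borel function on $K^N$ such that for every $\epsilon>0$ there is $C_\epsilon$ with $|f(X)|\le\epsilon\|X\|^2+C_\epsilon$. Then the equality $E_{2h\rho}f=\Tr\rho A$ cannot hold on a nonempty open set of density operators in $K$.}

\medskip
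We use the following theorem on Laplace transforms [16, \S12.2], applied to the self-dual cone of positive matrices. Let ${\cal T}$ be the set of complex $d\times d$ matrices with $\re B=(B+B^*)/2>0$. Let $\delta(B)$ be the least eigenvalue of $\re B$. Suppose that $v$ is holomorphic in ${\cal T}$ and that, for some $C$ and $k$,
\begin{equation}\label{growth}
|v(B)|\le C(1+\|B\|)^k(1+\delta(B)^{-k}).
\end{equation}
Then $v(B)=\langle\hat v(W),e^{-\Tr BW}\rangle$ for a unique tempered distribution $\hat v$ on the Hermitian matrices with support in $\{W\ge0\}$.

Let ${\cal D}$ be the constant coefficient differential operator in $B$ defined by ${\cal D}e^{-\Tr BW}=\det W\,e^{-\Tr BW}$. It is homogeneous of order $d$.

\medskip
{\bf Proof.} Suppose that the equality holds. After rescaling $f$ we may take $2h=1$.

a) {\it Complex covariances.} For $B\in{\cal T}$ put
$$g_B(X)=\frac{e^{-\Tr B^{-1}XX^*}}{(\pi^d\det B)^N}=\pi^{-2dN}\int_{K^N}e^{2i\re\Tr\xi^*X-\Tr B\xi\xi^*}d\xi .$$
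The function $u(B)=\int fg_B\,dX$ is holomorphic in ${\cal T}$ and equals $E_Bf$ for $B>0$. Since $N<d$, we have $\det\xi\xi^*=0$. Hence ${\cal D}g_B=0$ and ${\cal D}u=0$.

With $B'=B^*(\re B)^{-1}B$ we have $|g_B|=(|\det B|/\det\re B)^Ng_{B'}$. Therefore
$$|u(B)|\le\Big(\frac{|\det B|}{\det\re B}\Big)^N(\epsilon N\Tr B'+C_\epsilon).$$
So $u$ satisfies (\ref{growth}), and $u(RB)/R\to0$ locally uniformly as $R\to+\infty$.

b) {\it Division.} By analytic continuation, $u(B)=\Tr AB$ on the convex set ${\cal T}\cap\{\Tr B=1\}$. Hence
$$v(B)=\frac{u(B)-\Tr AB}{\Tr B-1}$$
is holomorphic in ${\cal T}$. On at least one of the circles $|z|=\delta(B)/4$ and $|z|=\delta(B)/2$ we have $|\Tr(B+zI)-1|\ge d\,\delta(B)/8$. The maximum principle in $z$ shows that $v$ satisfies (\ref{growth}).

c) {\it The support of $\hat v$.} Since $d\ge2$, ${\cal D}\Tr AB=0$, and so ${\cal D}[(\Tr B-1)v]=0$. This means that $\det W\,(\partial_I\hat v-\hat v)=0$, where $\partial_I$ is the derivative along the identity matrix. Thus $\partial_I\hat v=\hat v$ in the open cone $\{W>0\}$.

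Take a test function $\varphi$ supported in this cone. The function $\tau\mapsto\langle\hat v,\varphi(\cdot-\tau I)\rangle$, $\tau\ge0$, equals its own derivative. It grows at most polynomially because $\hat v$ is tempered, so it is zero. Hence $\hat v$ is supported in $\{\det W=0\}$. A tempered distribution has finite order, so $(\det W)^m\hat v=0$ for some $m\geq1$ [17, Theorem 2.3.3]. That is, ${\cal D}^mv=0$.

d) {\it Scaling.} By a), $v(RB)\to-\Tr AB/\Tr B$ locally uniformly in ${\cal T}$. Hence ${\cal D}^m(\Tr AB/\Tr B)=0$. Put $n=md$. For $W>0$,
$${\cal D}^m\log\Tr BW=-(n-1)!\,(\det W)^m(\Tr BW)^{-n}.$$
Differentiating at $W=I$ in the direction $A$ gives
$$0={\cal D}^m\frac{\Tr AB}{\Tr B}=\frac{(n-1)!}{(\Tr B)^n}\Big(n\frac{\Tr AB}{\Tr B}-m\Tr A\Big).$$
So $\Tr AB/\Tr B$ is constant and $A$ is scalar, a contradiction. $\square$

\section{States of arbitrary rank}

{\bf Theorem 5.1.} {\it There is an absolute constant $N_0$ such that, for all $N\ge N_0$ and all $B$,}
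$$\|E_BF_N-B/\Tr B\|_1\le(8/N)^N .$$

By (\ref{equi}) and Theorem 3.1 we may assume that $\Tr B=1$ and $\rk B>N$. Then $X$ has rank $N$ almost surely. Throughout this section $N$ is large, $p=\lfloor N/2\rfloor$ and $p'=N-p$.

\medskip
{\bf 5.1. Bessel representation.} For $z\in\C$ and $t>0$ let
$$\psi_t(z)=J_0(2\sqrt t\,|z|)=\sum_{n\ge0}\frac{(-t)^n|z|^{2n}}{n!^2}=\frac1{2\pi}\int_0^{2\pi}e^{2i\sqrt t\re(e^{i\alpha}z)}d\alpha .$$
With the Wirtinger derivative $\partial_z$ define
$$D(t,X)=\int Y\,\partial_z\psi_t(Z)\,dU=i\sqrt t\int Ye^{2i\sqrt t\re Z}\,dU .$$
The second equality follows from the substitution $U\mapsto e^{i\alpha}U$. We have $z\partial_z\psi_t=t\partial_t\psi_t$ and $\psi_0=1$. Also $|\psi_t|\le1$, and $\psi_t(z)\to0$ as $t\to\infty$ for $z\neq0$. For regular $X$, dominated convergence gives
\begin{equation}\label{rep}
F_N(X)=-\int_0^\infty D(t,X)\,\frac{dt}t .
\end{equation}
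We estimate large and small values of $t$ separately.

\medskip
{\bf 5.2. Large values of $t$.}

\medskip
{\bf Proposition 5.1.} {\it For $N\ge10$ every $X$ of rank $N$ is regular, and}
$$E_B\|D(t,X)\|_1\le N\sqrt t\,(60N/t)^{p/4}.$$

{\bf Proof.} a) Let $(v_j)$ be a uniformly distributed orthonormal basis of $\C^N$, and let $a_1,\dots,a_p$ be fixed unit vectors. We claim that
\begin{equation}\label{ball}
E\prod_{j\le p}|v_j^*a_j|^{-1/2}\le(8\pi N)^{p/4}.
\end{equation}
Write $|v_j^*a_j|^2=\eta_j\zeta_j$, where $\eta_j$ is the squared norm of the component of $a_j$ orthogonal to $v_1,\dots,v_{j-1}$. Given these vectors, $\zeta_j$ has the law ${\rm Beta}(1,N-j)$. So the $\zeta_j$ are independent, and $E\zeta_j^{-1/2}\le\sqrt{\pi N}$.

Further, $\eta_1=1$, and $\eta_j$ has the law ${\rm Beta}(N-j+1,j-1)$ for $j>1$. Since $N-j+1\ge p+1$,
$$E\eta_j^{-p}=\prod_{i=1}^p\frac{N-i}{N-j+1-i}\le\binom{N-1}{p}\le2^N .$$
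H\"older's inequality gives $E\prod\eta_j^{-1/2}\le2^{N/2}$. By the Cauchy--Schwarz inequality the left side of (\ref{ball}) is at most $(\pi N)^{p/4}2^{N/4}$. This proves the claim, because $N\le3p$.

b) For $X$ of rank $N$ we have $Y=\sum\om_jv_j^*$ and $Z=\sum v_j^*\om_j$, where $(v_j)$ is a uniformly distributed orthonormal basis of the range of $X$. Average over independent phases of the $v_j$, and use $|J_0(x)|\le\min(1,x^{-1/2})$ and (\ref{ball}).

This bounds the characteristic function of $Z$, for fixed $X$, by $C_X|\xi|^{-p/2}$. As $p>4$, that function is integrable in the plane. So $Z$ has a bounded density and $X$ is regular. The same averaging gives
$$\|D(t,X)\|_1\le\sqrt t\,(8\pi N/t)^{p/4}\sum_{k=1}^N\|\om_k\|\prod_{j\in I_k}\|\om_j\|^{-1/2},$$
where $I_k$ is any set of $p$ indices different from $k$.

The columns are independent and $E\|\om_k\|\le1$. Jensen's inequality applied to $\|\om_j\|^2=\sum b_i|g_i|^2$ gives $E\|\om_j\|^{-1/2}\le\Gamma(3/4)$. Finally, $8\pi\Gamma(3/4)^4<60$. $\square$

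\medskip
{\bf 5.3. Expansion in Schur functions.} We use standard facts on partitions [18]. Let $s_\lambda(B)$ be the Schur function of the eigenvalues of $B$, $\ell(\lambda)$ the number of rows, and $H_\lambda$ the product of the hook lengths. The Frobenius coordinates $\lambda=(a_1,\dots,a_k\,|\,L_1,\dots,L_k)$ are the arms and legs of the diagonal cells.

Let $\Lambda$ be the set of nonempty partitions all of whose legs are at least $N$. For $\lambda=(a_i\,|\,l_i+N)\in\Lambda$ put $\tilde\lambda=(a_i+N\,|\,l_i)$. Let $\Phi(t,B)=E_B\int\psi_t(Z)\,dU$. In the next proposition $\Tr B$ is arbitrary.

\medskip
{\bf Proposition 5.2.} {\it In an eigenbasis of $B$ the operator $E_BD(t,X)$ is diagonal, with entries $b_i\,\partial\Phi/\partial b_i$. With signs that depend only on $\lambda$ and $N$,}
\begin{equation}\label{schur}
\Phi(t,B)=e^{-t\Tr B}\Big(1+\sum_{\lambda\in\Lambda}\pm\,t^{|\lambda|}\frac{s_\lambda(B)}{H_{\tilde\lambda}}\Big).
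\end{equation}

{\bf Proof.} a) Expand $(\Tr|X|U)^n$ in Schur functions and use the orthogonality of matrix coefficients of $U(N)$. This gives
$$M_n(X):=\int|Z|^{2n}dU=\sum_{|\kappa|=n,\ \ell(\kappa)\le N}\frac{n!^2}{H_\kappa^2}\,\frac{s_\kappa(XX^*)}{s_\kappa(1^N)} .$$
By [19], $E_Bs_\kappa(XX^*)=H_\kappa s_\kappa(1^N)s_\kappa(B)$; for infinite rank this follows by monotone approximation. Since $\|Y\|_1\le\sqrt N\|X\|$ and $\|X\|$ has all exponential moments, the series for $\psi_t$ and $\partial_z\psi_t$ may be averaged term by term. Therefore
\begin{equation}\label{gessel}
\Phi(t,B)=\sum_{\ell(\kappa)\le N}(-t)^{|\kappa|}\frac{s_\kappa(B)}{H_\kappa}.
\end{equation}

b) Regard $M_n$ as a function of the numbers $x_j=s_j^2$ in (\ref{YZ}). Invariance of $dU$ under diagonal conjugation and under complex conjugation gives
$$\int Y\,nZ^{n-1}\bar Z^n\,dU=\sum_jx_j\frac{\partial M_n}{\partial x_j}\,u_ju_j^* .$$
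Let $P=e_ie_i^*$. The trace of this operator against $P$ is the derivative of $M_n(e^{\epsilon P/2}X)$ at $\epsilon=0$. Indeed, the corresponding identity is immediate for the power sums $\Tr(XX^*)^k$, and $M_n$ is a polynomial in them.

The field $e^{\epsilon P/2}X$ has the covariance obtained by replacing $b_i$ with $e^\epsilon b_i$. Taking the mean and summing over $n$ gives the stated diagonal entries. The other entries vanish because $E_BD(t,X)$ commutes with every unitary operator that commutes with $B$.

c) Multiply (\ref{gessel}) by $e^{t\Tr B}$ and apply Pieri's rule and the Jacobi--Trudi formula. Put $y_i=\lambda_i-i$, take $M>\max(N,\ell(\lambda))$, and let $1/n!=0$ for $n<0$. The coefficient of $t^{|\lambda|}s_\lambda(B)$ is
$$\sum_{\ell(\kappa)\le N}\det\Big[\frac1{(y_i-\kappa_j+j)!}\Big]_{i,j\le M}\det\Big[\frac{(-1)^{\kappa_j-j+r}}{(\kappa_j-j+r)!}\Big]_{j,r\le N}.$$
By the Cauchy--Binet formula this is a single $M\times M$ determinant. Its columns $r\le N$ have the entries
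$$\sum_x\frac{(-1)^{x+r}}{(y_i-x)!\,(x+r)!}=\delta_{y_i,-r},$$
and its columns $j>N$ have the entries $1/(y_i+j)!$.

The determinant vanishes unless $-1,\dots,-N$ all occur among the $y_i$. The negative integers missing from $\{\lambda_i-i\}$ are the numbers $-L_j-1$. So this condition says that $\lambda$ is empty or lies in $\Lambda$. For empty $\lambda$ the coefficient is one. For $\lambda\in\Lambda$, delete the first $N$ columns and the matching rows. The remaining $y_i$, increased by $N$, are the numbers $\tilde\lambda_i-i$. The remaining determinant is therefore $1/H_{\tilde\lambda}$. $\square$

\medskip
{\bf 5.4. A bound that is uniform in the state.} Sra [15] proved that, for $x\in[0,\infty)^d$, the ratio $s_\lambda(x)/s_\lambda(1^d)$ is nondecreasing in the dominance order on partitions of a given size. Add zeros to $x$, let $d\to\infty$, and use $s_\lambda(1^d)\sim d^{|\lambda|}/H_\lambda$. We obtain
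\begin{equation}\label{sra}
H_\lambda s_\lambda(B)\le H_\mu s_\mu(B)\qquad\text{if $\mu$ dominates $\lambda$},
\end{equation}
first for finite rank and then for all $B$ by approximation.

\medskip
{\bf Proposition 5.3.} {\it There are numbers $\delta_N\le(e^2/N)^Ne^{O(\sqrt N\log N)}$ such that, for all large $N$, all $n$ and all $B$ with $\Tr B=1$,}
$$\sum_{\lambda\in\Lambda,\ |\lambda|=n}\frac{s_\lambda(B)}{H_{\tilde\lambda}}\le\frac{\delta_N}{n!}.$$

{\bf Proof.} The idea is to move cells from the long legs of $\lambda$ into a square. This raises $\lambda$ in the dominance order and greatly reduces the hook product.

Put $m=\lfloor\sqrt N\rfloor-2$ and $w=N-m^2-2m$, so that $2m\le w<4m+9$. For large $N$ we have $w\le p$, $p-m\ge N/3$ and $pp'\ge6N$.

a) {\it Two injections.} For $\lambda=(a_i\,|\,l_i+N)_{i\le k}\in\Lambda$ let $\mu^\circ$ have the Frobenius coordinates
$$(A_i\,|\,L_i)=(a_i+p\,|\,l_i+p')\quad(i<k),\qquad(A_k\,|\,L_k)=(a_k+2m\,|\,l_k+w).$$
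Then $|\mu^\circ|=|\lambda|-m^2$. Let $\mu$ be $\mu^\circ$ with an $m\times m$ square added in rows and columns $k+1,\dots,k+m$. It is a partition of $|\lambda|$. Define $\nu^\circ$ and $\nu$ in the same way with $p$ and $p'$ interchanged.

The maps $\lambda\mapsto\mu$ and $\lambda\mapsto\nu$ are injective. Cells are added to $\lambda$ only in the first $k+m$ rows, and they are removed only below these rows. So $\mu$ and $\nu$ dominate $\lambda$.

b) {\it Hook products before adding the square.} Giambelli's formula and Cauchy's determinant give
$$H_{(A|L)}=\frac{\prod_iA_i!\,L_i!}{C(A,L)},\qquad C(A,L)=\frac{\prod_{i<j}(A_i-A_j)(L_i-L_j)}{\prod_{i,j}(A_i+L_j+1)}.$$
The factor $C$ is the same for $\lambda$ and $\tilde\lambda$. For $\mu^\circ$ and $\nu^\circ$ it is at least as large, since no factor in the numerator decreases and no factor in the denominator increases.

c) {\it The square.} Its hooks have mean $m$, so their product is at most $m^{m^2}\le N^{N/2}$. For $i\le k$ and $j\le m$, adding the square increases by $m$ the hooks $A_i-j+1$ and $L_i-j+1$ of the cells $(i,k+j)$ and $(k+j,i)$. It changes no other hook. Hence
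$$H_\mu\le H_{\mu^\circ}N^{N/2}\prod_{i\le k}\exp\Big(\frac{m^2}{A_i-m}+\frac{m^2}{L_i-m}\Big),$$
and the same holds for $\nu$. Together with b) this gives
$$\frac{H_\mu H_\nu}{H_\lambda H_{\tilde\lambda}}\le N^Ne^{4m}\frac{(a_k+2m)!^2}{a_k!\,(a_k+N)!}\,\frac{(l_k+w)!^2}{l_k!\,(l_k+N)!}\prod_{i<k}G(a_i)G(l_i),$$
where
$$G(x)=\frac{(x+p)!\,(x+p')!}{x!\,(x+N)!}\exp\frac{2m^2}{x+p-m}.$$

d) {\it Estimates.} We have $G(x)\le1$ for $x\ge0$, because
$$\log\frac{x!\,(x+N)!}{(x+p)!\,(x+p')!}=\sum_{j=1}^p\log\frac{x+p'+j}{x+j}\ge\frac{pp'}{x+N}\ge\frac{6N}{x+N}\ge\frac{2m^2}{x+p-m}.$$
For $2q\le N$,
$$\frac{(x+q)!^2}{x!\,(x+N)!}\le\frac1{(x+2q+1)\cdots(x+N)}\le\frac{(2q)!}{N!}.$$
Thus $H_\mu H_\nu\le\delta_NH_\lambda H_{\tilde\lambda}$ with $\delta_N=N^Ne^{4m}(4m)!\,(2w)!/N!^2$. Since $N!\ge(N/e)^N$, this number has the stated size.

e) {\it Summation.} By d), the inequality $2xy\le x^2+y^2$ and (\ref{sra}),
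$$\frac{s_\lambda(B)}{H_{\tilde\lambda}}\le\delta_N\frac{H_\lambda s_\lambda(B)}{H_\mu H_\nu}\le\frac{\delta_N}2\Big(\frac{s_\mu(B)}{H_\mu}+\frac{s_\nu(B)}{H_\nu}\Big).$$
Sum over $\lambda$, using injectivity and $\sum_{|\mu|=n}s_\mu(B)/H_\mu=(\Tr B)^n/n!$. $\square$

\medskip
{\bf 5.5. Proof of Theorem 5.1.} The term $e^{-t\Tr B}$ in (\ref{schur}) contributes $-te^{-t}B$ to $E_BD(t,X)$. Schur functions have nonnegative coefficients, so $\sum_i|b_i\,\partial s_\lambda/\partial b_i|=|\lambda|s_\lambda$. Propositions 5.2 and 5.3 now give
$$\|E_BD(t,X)+te^{-t}B\|_1\le e^{-t}\sum_{n}(t+n)\frac{t^n}{n!}\,\delta_N=2t\delta_N .$$
By (\ref{rep}) and Fubini's theorem,
$$E_BF_N-B=-\int_0^\infty\big(E_BD(t,X)+te^{-t}B\big)\frac{dt}t .$$
Use the last bound for $t\le N^{10}$ and Proposition 5.1 for $t>N^{10}$. We get
$$\|E_BF_N-B\|_1\le2N^{10}\delta_N+N^6(60N^{-9})^{p/4}+e^{-N^{10}}.$$
For large $N$ the last two terms are below $N^{-N}$, since $p\ge(N-1)/2$. As $e^2<8$, the sum is at most $(8/N)^N$ for large $N$. $\square$

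\section{A lower bound for the error}

{\bf Theorem 6.1.} {\it Let $P\ne0$ be an orthogonal projection whose kernel has dimension greater than $N$. Let $f$ be a bounded Borel function on $\Om^N$, and let $h>0$. Then there is $B$ of rank at most $N+2$, with $2h\le\Tr B\le2h(1+\frac2{N+2})$, such that}
$$\Big|E_Bf-\frac{\Tr BP}{\Tr B}\Big|\ge2^{1-N}(N+4)^{-N-2}.$$

{\bf Proof.} We construct a signed mixture of statistical states that is the zero measure, although the same mixture of Born probabilities is not zero.

Put $d=N+1$. Choose a unit vector $e$ in the range of $P$ and a $d$-dimensional subspace $K\subset\ker P$. For $0\le j\le d$ let
$$x_j=\frac{1+\cos(j\pi/d)}2,\qquad c_j=\prod_{i\ne j}(x_j-x_i)^{-1}.$$
Then $S=\sum x_j=(d+1)/2$. The sum $\sum c_jg(x_j)$ is the divided difference of $g$ at these nodes. The Chebyshev polynomial $T_d(2x-1)$ equals ${\rm sign}\,c_j$ at $x_j$ and has leading coefficient $2^{2d-1}$. Hence $\sum|c_j|=2^{2d-1}$.

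Let $D_j={\rm diag}(x_i)_{i\ne j}$ act in $K$. For unitary $R$ in $K$ let $B_{j,R}=ee^*+RD_jR^*$. We claim that
\begin{equation}\label{null}
\sum_jc_j\int\gamma^N_{B_{j,R}}\,dR=0 .
\end{equation}
The Fourier transform of $\gamma_B^N$ at $\xi\in\Om^N$ is $e^{-\Tr B\xi\xi^*}$. Let $W$ be the compression of $\xi\xi^*$ to $K$, with eigenvalues $y_1,\dots,y_d$. One of them is zero, since $N<d$. By continuity we may assume that they are distinct. The Harish-Chandra--Itzykson--Zuber formula [20] states that
$$\int e^{-\Tr RD_jR^*W}dR=C_d\,\frac{\det[e^{-x_iy_l}]_{i\ne j,\;l\le d}}{\Delta((x_i)_{i\ne j})\,\Delta(y)},$$
where $\Delta$ is the Vandermonde determinant and $C_d$ is a constant.

Now $\Delta((x_i)_{i\ne j})=(-1)^{d-j}c_j\Delta(x_0,\dots,x_d)$. So the Fourier transform of (\ref{null}) is a multiple of the determinant of order $d+1$ formed by the columns $(e^{-x_iy_l})_i$ and a column of ones. The zero eigenvalue gives a second column of ones. This proves (\ref{null}), which remains true if all covariances are multiplied by $2h/S$.

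The traces $\Tr B_{j,R}=1+S-x_j$ lie in $[S,S+1]$, so the rescaled traces lie in the stated interval. The Born probability of $P$ is $(1+S-x_j)^{-1}$, and
$$\sum_j\frac{c_j}{1+S-x_j}=\prod_j\frac1{1+S-x_j}\ge(1+S)^{-d-1}.$$
Integrate $f$ against the rescaled form of (\ref{null}) and subtract. For some $j$ and $R$ the error is at least $2^{1-2d}(1+S)^{-d-1}=2^{1-N}(N+4)^{-N-2}$. $\square$

\section{Prequantum classical statistical model}

{\bf 7.1. Exact correspondence.} Consider the classical model with phase space $\Om^N$, statistical states $\gamma_B^N$ and the variables $f_A$ of (\ref{fA}). The correspondence with quantum mechanics is
$$\gamma_B^N\mapsto\rho=B/\Tr B,\qquad f_A\mapsto A .$$
For fixed dispersion $\Tr B=2h$ it is a bijection between statistical states and density operators, as in [2].

\medskip
{\bf Theorem 7.1.} (Exact Born rule) {\it a) For every $h>0$, every $\rho$ of rank at most $N$, every bounded self-adjoint $A$ and every Borel set $S$,
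$$\gamma^N_{2h\rho}(f_A\in S)=\Tr\rho P_A(S).$$
b) Fix $h>0$, an integer $r\ge1$ and a non-scalar $A$. A bounded Borel variable $f$ with $E_{2h\rho}f=\Tr\rho A$ for all $\rho$ of rank at most $r$ exists if and only if $N\ge r$.}

\medskip
{\bf Proof.} Proposition 2.2 and Theorem 3.1 give a), and with it the existence in b). If $N<r$, choose a subspace of dimension $N+1$ on which the compression of $A$ is not scalar, and apply Theorem 4.1. $\square$

\medskip
{\bf Example 7.1.} For a qubit, take two independent fields and their principal direction $u_1$, as in Example 2.1. Select the outcome $e$ of an orthonormal basis with probability $|e^*u_1|^2$. The total probability is exactly $e^*\rho e$ in every mixed state. With one field no rule achieves this.

\medskip
{\bf 7.2. All states.} For a family $(\varphi_A)$ of Borel variables on $\Om^N$, define its error as
$$\sup_{A,B,S}\Big|\gamma_B^N(\varphi_A\in S)-\frac{\Tr BP_A(S)}{\Tr B}\Big| .$$
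Let $\varepsilon_N$ be the infimum of this error over all families.

\medskip
{\bf Theorem 7.2.} (Optimal error) {\it For all sufficiently large $N$,
$$(3N)^{-N}\le\varepsilon_N\le(8/N)^N ,$$
and the variables $f_A$ satisfy the upper bound. The lower bound remains true if only dispersions between $2h$ and $2h(1+\frac2{N+2})$ are allowed, however small $h$ is.}

\medskip
{\bf Proof.} The upper bound follows from (\ref{law}) and Theorem 5.1. For the lower bound take a projection $P$ of rank one and apply Theorem 6.1 to the indicator of $\{\varphi_P=1\}$. For large $N$ we have $2^{1-N}(N+4)^{-N-2}\ge(3N)^{-N}$. $\square$

\medskip
{\bf Remark 7.1.} (Additional randomness) A detector that uses random numbers independent of the state is described by its conditional outcome probabilities, which are bounded Borel functions of the field. Theorems 4.1 and 6.1 therefore apply to such detectors as well.

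\medskip
{\bf Remark 7.2.} (Scope) The variables $f_A$ are Borel but not analytic. They depend on the whole field, and $f_{g(A)}=g(f_A)$ is asserted only in distribution. So the results do not conflict with the theorems of Bell and of Kochen and Specker, and we do not propose a physical mechanism for $F_N$. If the dispersion is known exactly, Theorem 7.1 b) still excludes exactness above rank $N$. We have not determined the optimal rate in that case.

\bigskip
{\bf References}
\medskip

[1] A. Yu. Khrennikov, Prequantum classical statistical model with infinite dimensional phase-space. arXiv:quant-ph/0505228.

[2] A. Yu. Khrennikov, Prequantum classical statistical model with infinite dimensional phase-space-2: complex representation of symplectic phase-space model. arXiv preprint (May 2005).

[3] A. Yu. Khrennikov, Asymptotic expansion of Gaussian integrals of analytic functionals on infinite-dimensional spaces and quantum averages. arXiv:quant-ph/0512166.

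[4] R. Jozsa, D. Robb and W. K. Wootters, Lower bound for accessible information in quantum mechanics. {\it Phys. Rev. A} {\bf 49}, 668 (1994); S. Goldstein, J. L. Lebowitz, R. Tumulka and N. Zangh\`\i, On the distribution of the wave function for systems in thermal equilibrium. {\it J. Stat. Phys.} {\bf 125}, 1193 (2006).

[5] A. Yu. Khrennikov, Detection model based on representation of quantum particles by classical random fields: Born's rule and beyond. arXiv:0805.1511.

[6] A. Yu. Khrennikov, Born's rule from measurements of classical signals by threshold detectors which are properly calibrated. arXiv:1105.4269; Born's rule from statistical mechanics of classical fields: from hitting times to quantum probabilities. arXiv:1212.0756.

[7] A. Yu. Khrennikov and A. Bazhanov, Prequantum classical statistical field theory: simulation of probabilities of photon detection with the aid of classical Brownian motion. arXiv:1412.8036.

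[8] B. R. La Cour and M. C. Williamson, Emergence of the Born rule in quantum optics. arXiv:2004.08749.

[9] J. S. Bell, On the problem of hidden variables in quantum mechanics. {\it Rev. Mod. Phys.} {\bf 38}, 447 (1966); E. G. Beltrametti and S. Bugajski, A classical extension of quantum mechanics. {\it J. Phys. A} {\bf 28}, 3329 (1995).

[10] A. Dharamshi, A. Neufeld, L. L. Gao, D. Witten and J. Bien, Thinning a Wishart random matrix. arXiv:2502.09957.

[11] Unbiased estimation of the Fr\'echet inception distance between Gaussian feature distributions. arXiv:2612.19971.

[12] M. Passare and H. Rullg\aa rd, Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope. {\it Duke Math. J.} {\bf 121}, 481 (2004).

[13] I. M. Gessel, Symmetric functions and P-recursiveness. {\it J. Combin. Theory A} {\bf 53}, 257 (1990); A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants. {\it Integral Equations Operator Theory} {\bf 37}, 386 (2000); A. Lascoux, Syzygies des vari\'et\'es d\'eterminantales. {\it Adv. Math.} {\bf 30}, 202 (1978).

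[14] K. Johansson, On random matrices from the compact classical groups. {\it Ann. Math.} {\bf 145}, 519 (1997); K. Courteaut, K. Johansson and G. Lambert, From Berry--Esseen to super-exponential. arXiv:2204.03282.

[15] S. Sra, On inequalities for normalized Schur functions. {\it European J. Combin.} {\bf 51}, 492 (2016); arXiv:1502.04753.

[16] V. S. Vladimirov, {\it Methods of the theory of generalized functions.} Taylor and Francis, London (2002).

[17] L. H\"ormander, {\it The analysis of linear partial differential operators I.} Springer, Berlin (1990).

[18] I. G. Macdonald, {\it Symmetric functions and Hall polynomials.} Second edition, Oxford Univ. Press, Oxford (1995).

[19] P. J. Hanlon, R. P. Stanley and J. R. Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices. {\it Contemp. Math.} {\bf 138}, 151 (1992).

[20] C. Itzykson and J.-B. Zuber, The planar approximation. II. {\it J. Math. Phys.} {\bf 21}, 411 (1980).

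\end{document}
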